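# Sharp power-efficiency tradeoff of gas Carnot cycles at finite speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** The power-efficiency tradeoff and the efficiency at maximum power $\eta_{\rm C}/2$ observed in the dry-air Carnot cycle are explained by assuming that dissipation is inversely proportional to operation time. We remove this assumption for an ideal gas with any number of thermal relaxation modes. For arbitrary protocols and bath temperatures, we derive sharp efficiency margins at given power in terms of one dimensionless speed $\nu$. For monotone processes between equilibrium states, the window $\eta_{\rm C}/2\le\eta_{\rm EMP}\le\eta_{\rm C}/(2-\eta_{\rm C})$ at optimal amplitude holds exactly up to $\nu=\eta_{\rm C}$, and can fail at every higher speed. We also solve the constant-rate cycle at all speeds. When its hot process lasts at least as long as its cold one, the Curzon-Ahlborn efficiency is a lower bound on $\eta_{\rm EMP}$, attained only by a gas with a single relaxation time.

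---

An engine working between temperatures $T_{\rm h}>T_{\rm c}$ approaches the Carnot efficiency $\eta_{\rm C}=1-T_{\rm c}/T_{\rm h}$ when it runs slowly compared with its own relaxation. Useful power requires faster operation, which costs efficiency. This cost is usually measured by the efficiency at maximum power $\eta_{\rm EMP}$. It equals $\eta_{\rm CA}=1-\sqrt{T_{\rm c}/T_{\rm h}}$ in the Curzon-Ahlborn model [1], and its leading term is $\eta_{\rm C}/2$ in many others [2–4].

The low-dissipation model [4] takes the entropy produced in a process of duration $\tau$ to be proportional to $1/\tau$. With $\widetilde\eta=\eta/\eta_{\rm C}$, $\widetilde P=P/P_{\max}$ and $s=\sqrt{1-\widetilde P}$, it gives [5,6]

$$
\frac{1-s}{2}\le\widetilde\eta\le\frac{1+s}{2-\eta_{\rm C}(1-s)}. \tag{1}
$$

Zhai, Cui, Ma, Sun and Dong [7] tested this tradeoff with dry air and measured $\eta_{\rm EMP}=(0.524\pm0.034)\eta_{\rm C}$. Later work found the exact low-dissipation boundary at given asymmetry [8] and treated other power laws [9,10]. These bounds start from an assumed dissipation law. Yet the first correction to the $1/\tau$ law shifts $\eta_{\rm EMP}$ at order $\eta_{\rm C}^2$ [11], which is the full width of Eq. (1) at $s=0$. Izumida [11] left the effect of such corrections on the tradeoff as an open question. Other finite-speed results concern a uniform working fluid [12–14], or bound the absolute power through transport coefficients [15,16]. They do not say when Eq. (1) is true or what replaces it.

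We answer both questions for an ideal gas at uniform pressure $p$, whose temperature need not be uniform. With constant thermal conductances, the gas separates into modes with heat capacities $C_\alpha>0$ and rates $a_\alpha>0$:

$$
\dot T_\alpha=\frac{\dot\chi}{\chi}T_\alpha+a_\alpha(T_{\rm b}-T_\alpha),\qquad
\dot Q=\sum_\alpha C_\alpha a_\alpha(T_{\rm b}-T_\alpha). \tag{2}
$$

Here $\chi=p^{(\gamma-1)/\gamma}$, $\gamma$ is the adiabatic exponent, and the bath temperature $T_{\rm b}(t)$ is $T_{\rm h}$ or $T_{\rm c}$. The Newton-cooling model of the dry-air piston [17] is the one-mode case, with $\chi=V^{1-\gamma}$ and $C=C_V$. Adiabats are instantaneous.

We consider two ways of operating. In a *periodic* cycle the gas is in its periodic state. In a *relaxed* cycle, as in Ref. [7], a waiting period follows each isothermal process and is taken to restore equilibrium, so that all four corners are equilibrium states. In both cases $W=Q_{\rm h}+Q_{\rm c}$, $\eta=W/Q_{\rm h}$, and $P$ is $W$ divided by the cycle time.

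A protocol is a piecewise smooth function $x(t)=\ln(T_{\rm b}/\chi)$, the equilibrium entropy per unit heat capacity. Its speed is

$$
\nu=\min\left\{\tau_{\rm relax}\max_t|\dot x|,\; e^{\Lambda}-1\right\}, \tag{3}
$$

where $\tau_{\rm relax}=1/\min_\alpha a_\alpha$ and $\Lambda=\max x-\min x$. The second entry keeps $\nu$ finite even for sudden motion.

We take $P_{\max}<\infty$ to be the supremum of the power over any family that contains the rescaled cycles $x\to\lambda x$, $\lambda>0$, with unchanged timing. In the low-dissipation model this rescaling has the same effect on $P$ and $\eta$ as dividing both operation times by $\lambda$. The definition therefore extends the one used in Eq. (1).

Our main result is that **every periodic or relaxed cycle with $W>0$ satisfies**

$$
\boxed{\;\frac{\widetilde P}{\widetilde P+\left(\sqrt{1+\nu}+s\right)^2}\le\widetilde\eta\le
\frac{\widetilde P}{\widetilde P+(1-\eta_{\rm C})\left(\sqrt{1-\nu}-s\right)^2}\;} \tag{4}
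$$

The upper margin applies for $\widetilde P>\nu$, and is replaced by $\widetilde\eta\le1$ otherwise. No expansion in speed, amplitude or temperature difference is made. Equation (1) is the limit $\nu\to0$. At maximum power, for $\nu<1$,

$$
\frac{\eta_{\rm C}}{2+\nu}\le\eta_{\rm EMP}\le\frac{\eta_{\rm C}}{1+(1-\eta_{\rm C})(1-\nu)}. \tag{5}
$$

Both margins are sharp. For every $\nu>0$ and $\eta_{\rm C}$, each of their points is approached by a sequence of one-mode engines.

In Ref. [7] the corners and waiting times are fixed and the piston speeds are varied. The upper margin also covers this optimization of a relaxed cycle. If waiting takes a fraction $\theta$ of the cycle time, it holds with

$$
\nu\;\longrightarrow\;\theta+(1-\theta)\nu . \tag{6}
$$

We do not claim a lower margin at fixed corners.

More is true for relaxed cycles with monotone processes, in which $x$ only rises in the hot bath and only falls in the cold one. For these, **the low-dissipation margins are exact at finite speed**. The upper margin of Eq. (1) holds if $\nu\le\eta_{\rm C}(1-s)$, and the lower one holds if $\nu\le\eta_{\rm C}(1+s)/(1-\eta_{\rm C})$. At maximum power, for $\nu<1$,

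$$
\frac{\eta_{\rm C}}{\max\{2,\;1+(1-\eta_{\rm C})(1+\nu)\}}\le\eta_{\rm EMP}\le\frac{\eta_{\rm C}}{2-\max\{\eta_{\rm C},\nu\}}. \tag{7}
$$

Each bound is sharp in the range where it depends on $\nu$. Thus $\nu=\eta_{\rm C}$ is the precise threshold for the ceiling $\eta_{\rm C}/(2-\eta_{\rm C})$ of Ref. [4]. These upper bounds also hold at fixed corners when waiting time is neglected.

For the optimum reported in Ref. [7], $\tau_{\rm relax}=2.77\,$s and $|\dot V|/V\le0.0188\,{\rm s}^{-1}$. The one-mode model gives $\nu\le0.021$, below $\eta_{\rm C}=0.034$. Waiting is the larger effect: $\theta\approx0.43$, and Eqs. (5) and (6) give $\eta_{\rm EMP}\le0.65\,\eta_{\rm C}$, consistent with the measurement.

We can locate $\eta_{\rm EMP}$ more precisely for the periodic constant-rate cycle. Here $\ln\chi$ falls uniformly by $U\ge0$ during the hot time $\tau_{\rm h}$ and rises uniformly by $U$ during the cold time $\tau_{\rm c}$. The adiabats divide and multiply $\chi$ by a factor $r$. We maximize the power over $U$ and $r$ at given operation times. The optimum always has $r=\sqrt{T_{\rm h}/T_{\rm c}}$, and **for all $\tau_{\rm h}\ge\tau_{\rm c}$ and all bath temperatures,**

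$$
\eta_{\rm EMP}\ge\eta_{\rm CA}>\eta_{\rm C}/2 . \tag{8}
$$

Equality with $\eta_{\rm CA}$ holds if and only if all modes have the same rate, which is the known uniform case [1,12]. For $\tau_{\rm h}=\tau_{\rm c}$, however short,

$$
\eta_{\rm EMP}=\frac{\eta_{\rm C}}2+\frac{\eta_{\rm C}^2}{8}+\left(\frac1{16}+\kappa\right)\eta_{\rm C}^3+\mathcal O(\eta_{\rm C}^4). \tag{9}
$$

The coefficient $\kappa\ge0$, given in Eq. (S17), measures the spread of the relaxation rates.

We have replaced the $1/\tau$ assumption by the exact dynamics of a heat-conducting gas. This gives a sharp tradeoff at finite speed, the threshold at which the known ceiling fails, and a lower bound on $\eta_{\rm EMP}$ valid to all orders in $\eta_{\rm C}$. The results are theoretical and are proved in the supplementary material. They rest on Eq. (2), which omits friction, sound and any state dependence of the conductances.

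---

# Supplementary material

## I. Gas model - Reduction to relaxation modes

**Heat conduction.** Divide the gas into finitely many cells of fixed mass, with temperatures $\Theta_j$ and constant-pressure heat capacities $c_j$. The first law reads $c_j\,d\Theta_j=\delta Q_j+V_j\,dp$, and the ideal gas law gives $V_j\,dp=c_j\Theta_j\,d\chi/\chi$. With Fourier conduction between the cells and to the wall,

$$
\mathsf c\,\dot{\boldsymbol\Theta}=(\dot\chi/\chi)\,\mathsf c\,\boldsymbol\Theta+\mathsf K(T_{\rm b}\mathbf 1-\boldsymbol\Theta),\qquad 
\dot Q=\mathbf 1^{\mathsf T}\mathsf K(T_{\rm b}\mathbf 1-\boldsymbol\Theta).
$$

Here $\mathsf c={\rm diag}(c_j)$. The conductance matrix $\mathsf K$ is symmetric, and it is positive definite because every cell is linked to the wall through some chain of cells.

Choose eigenvectors $\mathsf K\mathbf e_\alpha=a_\alpha\mathsf c\,\mathbf e_\alpha$ with $\mathbf e_\alpha^{\mathsf T}\mathsf c\,\mathbf e_\beta=\delta_{\alpha\beta}$, and put $m_\alpha=\mathbf e_\alpha^{\mathsf T}\mathsf c\,\mathbf 1$. Modes with $m_\alpha=0$ exchange no net heat with the bath. For the others, $C_\alpha=m_\alpha^2$ and $T_\alpha=\mathbf e_\alpha^{\mathsf T}\mathsf c\,\boldsymbol\Theta/m_\alpha$ give Eq. (2).

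**Heat and entropy production.** Consider one mode and drop its index. Put $z=T/T_{\rm b}$ and $v=\dot x$, and introduce the usual adjoint variable $\tilde z$:

$$
\dot z=a-(a+v)z,\qquad -\dot{\tilde z}=a-(a+v)\tilde z . \tag{S1}
$$

The relevant solutions are

$$
z(t)=a\int_0^\infty e^{-ah-[x(t)-x(t-h)]}dh,\qquad
\tilde z(t)=a\int_0^\infty e^{-ah-[x(t+h)-x(t)]}dh. \tag{S2}
$$

For a periodic cycle, time integrals below run over one period. For a relaxed cycle, we treat each process separately, extend $x$ by constants on both sides, and integrate over the real line. Then $z,\tilde z\to1$ exponentially at both ends. In either case the boundary terms below vanish.

In Secs. I and II we may take $x$ continuous. Replacing a jump by a steep ramp does not increase $\Lambda$, and the heats converge by Eq. (S2) and dominated convergence. A protocol with jumps has $\nu=e^\Lambda-1$, so the work inequalities pass to the limit.

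The heat taken from bath $i$ is $T_iCa\int_i(1-z)\,dt$. Equation (S1) gives

$$
\frac{d\ln z}{dt}=a\Big(\frac1z-1\Big)-v,\qquad
-\frac{d\ln\tilde z}{dt}=a\Big(\frac1{\tilde z}-1\Big)-v,\qquad
\frac{d(z\tilde z)}{dt}=a(\tilde z-z). \tag{S3}
$$

Integrating these relations, we find the entropy production of the mode in three forms:

$$
S=C\int[a(z-1)+v]\,dt=Ca\int\frac{(z-1)^2}{z}dt=Ca\int\frac{(\tilde z-1)^2}{\tilde z}dt. \tag{S4}
$$

Summing over modes and processes gives $\Sigma=-Q_{\rm h}/T_{\rm h}-Q_{\rm c}/T_{\rm c}\ge0$. Since $\eta_{\rm C}Q_{\rm h}=W+T_{\rm c}\Sigma$,

$$
\widetilde\eta=\frac{W}{W+T_{\rm c}\Sigma}. \tag{S5}
$$

## II. Power-efficiency tradeoff at finite speed

**Dependence of dissipation on amplitude.** Replace $x$ by $\lambda x$, so that $v=\lambda\dot x$. The function $\zeta=\lambda\partial_\lambda z$ satisfies $\dot\zeta=-(a+v)\zeta-vz$. Hence $d(\tilde z\zeta)/dt=-a\zeta-vz\tilde z$, and the first form of Eq. (S4) gives

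$$
\lambda\partial_\lambda S-S=-C\int[vz\tilde z+a(z-1)]\,dt .
$$

Eliminate $v$ with the first relation in Eq. (S3), and integrate by parts with the third. The result is

$$
\lambda\partial_\lambda S-S=Ca\int\left[\tilde z\,(z-1-\ln z)+z\Big(\frac1z-1+\ln z\Big)\right]dt. \tag{S6}
$$

The two round brackets are nonnegative and add up to $(z-1)^2/z$. Therefore $(\lambda\partial_\lambda S-S)/S$ is a weighted average of values of $z$ and $\tilde z$. The low-dissipation model amounts to setting this average to one.

Equation (S2) implies

$$
z,\tilde z\le\frac1{1-\lambda\nu}\quad(1\le\lambda<1/\nu),\qquad
z,\tilde z\ge\frac1{1+\lambda\nu}\quad(0<\lambda\le1). \tag{S7}
$$

If $\nu$ is the first entry of Eq. (3), this follows from $|x(t)-x(t\pm h)|\le\nu ah$. If it is the second, use $e^{-\lambda\Lambda}\le z,\tilde z\le e^{\lambda\Lambda}$. Then $e^{\lambda\Lambda}\le1/(1-\lambda\nu)$ because $\Lambda\le\nu$, and $e^{\lambda\Lambda}\le1+\lambda\nu$ for $\lambda\le1$ by convexity.

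Put $\sigma(\lambda)=\Sigma(\lambda)/\lambda$. Quantities without an argument refer to $\lambda=1$. Equations (S6) and (S7) give $\lambda\sigma'\le\sigma/(1-\lambda\nu)$ for $1\le\lambda<1/\nu$, and $\lambda\sigma'\ge\sigma/(1+\lambda\nu)$ for $\lambda\le1$. Integration from $\lambda=1$ yields, respectively,

$$
\sigma(\lambda)-\Sigma\le\frac{\lambda-1}{1-\lambda\nu}\Sigma,\qquad
\Sigma-\sigma(\lambda)\ge\frac{1-\lambda}{1+\lambda\nu}\Sigma . \tag{S8}
$$

**Work of the rescaled cycle.** By Eq. (S2), $z$ is convex in $\lambda$. Each $Q_i(\lambda)$ is therefore concave, and it vanishes at $\lambda=0$. It follows that $q_i=Q_i(\lambda)/(\lambda T_i)$ is nonincreasing.

Now $q_{\rm h}+q_{\rm c}=-\sigma$ and $T_{\rm h}q_{\rm h}+T_{\rm c}q_{\rm c}=W(\lambda)/\lambda$. As $\lambda$ grows, the drop in $W(\lambda)/\lambda$ thus lies between $T_{\rm c}$ and $T_{\rm h}$ times the rise in $\sigma$. With Eq. (S8),

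$$
W(\lambda)\ge\lambda W-\lambda(\lambda-1)\frac{T_{\rm h}}{1-\lambda\nu}\Sigma\qquad(1\le\lambda<1/\nu), \tag{S9}
$$

$$
W(\lambda)\ge\lambda W+\lambda(1-\lambda)\frac{T_{\rm c}}{1+\lambda\nu}\Sigma\qquad(0<\lambda\le1). \tag{S10}
$$

**The two margins.** Let $W_{\rm m}$ be $P_{\max}$ times the cycle time. Then $W(\lambda)\le W_{\rm m}$ and $W=(1-s^2)W_{\rm m}$. Set $1/\lambda=1-y$ in Eq. (S9) and $1/\lambda=1+y$ in Eq. (S10). This gives

$$
\frac{T_{\rm h}\Sigma}{W_{\rm m}}\ge\frac{(y-s^2)(1-\nu-y)}{y},\qquad
\frac{T_{\rm c}\Sigma}{W_{\rm m}}\le\frac{(y+s^2)(1+\nu+y)}{y}, \tag{S11}
$$

for $0<y<1-\nu$ and $y>0$, respectively. The best choices are $y=s\sqrt{1-\nu}$, which is allowed when $\widetilde P>\nu$, and $y=s\sqrt{1+\nu}$. For $s=0$, let $y\to0$. We obtain

$$
T_{\rm h}\Sigma\ge(\sqrt{1-\nu}-s)^2W_{\rm m},\qquad T_{\rm c}\Sigma\le(\sqrt{1+\nu}+s)^2W_{\rm m}.
$$

Substitution in Eq. (S5) proves Eqs. (4) and (5).

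**Fixed corners.** Running a relaxed process $\lambda$ times faster is equivalent to keeping $x(t)$ and replacing $a$ by $b=a/\lambda$. Now $\zeta=\lambda\partial_\lambda z$ obeys $\dot\zeta=-(b+v)\zeta+b(z-1)$, so $d(\tilde z\zeta)/dt=-b\zeta+b(z-1)\tilde z$. For $1\le\lambda<1/\nu$, the upper bound in Eq. (S7) holds by the same argument as before. Using all three forms of Eq. (S4),

$$
\lambda\partial_\lambda S=Cb\int(z-1)(\tilde z-1)\,dt
\le\frac{Cb}{2}\int\left[(z-1)^2+(\tilde z-1)^2\right]dt\le\frac{S}{1-\lambda\nu}.
$$

The entropy production $\Sigma_i$ of each process therefore grows by at most $\Sigma_i(\lambda-1)/(1-\lambda\nu)$. The reversible work is fixed by the corners, so the work falls by at most $T_{\rm h}\Sigma(\lambda-1)/(1-\lambda\nu)$.

The cycle time is divided by $\mu$, where $1/\mu=\theta+(1-\theta)/\lambda$. With $\nu'=\theta+(1-\theta)\nu$,

$$
\frac{\lambda-1}{1-\lambda\nu}=\frac{\mu-1}{1-\mu\nu'},
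$$

and $\mu$ ranges over $[1,1/\nu')$. The new power, multiplied by the old cycle time, thus obeys Eq. (S9) with $(\mu,\nu')$ in place of $(\lambda,\nu)$. This proves Eq. (6).

**Monotone processes.** In a relaxed cycle, Eq. (S8) applies to each process separately, and

$$
W(\lambda)/\lambda={\rm const}-T_{\rm h}\sigma_{\rm h}(\lambda)-T_{\rm c}\sigma_{\rm c}(\lambda).
$$

For monotone processes, Eq. (S2) gives $z,\tilde z\le1$ in the hot bath and $z,\tilde z\ge1$ in the cold bath. We may then set $\nu=0$ in the first bound of Eq. (S8) for the hot process, and in the second for the cold process. The temperature factors in Eqs. (S9) and (S10) improve to

$$
T_+=\max\Big\{T_{\rm h},\frac{T_{\rm c}}{1-\lambda\nu}\Big\},\qquad
T_-=\min\Big\{T_{\rm c},\frac{T_{\rm h}}{1+\lambda\nu}\Big\}.
$$

If $\nu\le\eta_{\rm C}(1-s)$, then $T_+=T_{\rm h}$ at $\lambda=1/(1-s)$. If $\nu\le\eta_{\rm C}(1+s)/(1-\eta_{\rm C})$, then $T_-=T_{\rm c}$ at $\lambda=1/(1+s)$. In each case the corresponding part of Eq. (S11) holds with $\nu=0$ and $y=s$, which gives that margin of Eq. (1).

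At maximum power, letting $\lambda\to1$ gives $T_-\le W/\Sigma\le T_+$. By Eq. (S5), this is Eq. (7). The argument for $T_+$ applies unchanged at fixed corners with $\theta=0$.

**Extremal cycles.** Suppose that $\lambda x$ changes by $\lambda D$ at a constant rate $\lambda v_0>-a$. Then $z$ relaxes exponentially to $a/(a+\lambda v_0)$, and the mode absorbs

$$
Q=CT_{\rm b}\left[\frac{a\lambda D}{a+\lambda v_0}+\mathcal O(1)\right],
$$

where the remainder is bounded independently of $D$. The leading term is the known endoreversible law [1,14]. In the examples below $K\to\infty$, and a slow segment is one of duration $K^2$. We take $P_{\max}$ over the rescalings of the given cycle.

For the upper margin of Eq. (4), take one mode with $C=a=1$, and $u>0$. In the hot bath, raise $x$ slowly by $(1+u)K$ and then lower it by $K$ at rate $\nu$. In the cold bath, lower it slowly by $uK$. For $\lambda<1/\nu$,

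$$
\frac{W(\lambda)}K\to\lambda u(T_{\rm h}-T_{\rm c})-\frac{T_{\rm h}\nu\lambda^2}{1-\lambda\nu},\qquad
\frac\Sigma K\to\frac{\nu}{1-\nu}.
$$

This limit is an equality in Eq. (S9). It has an interior maximum, and $W(\lambda)$ is concave, so the maxima converge as well. The choice of $u$ places the maximum at any $\lambda\in(1,1/\nu)$. At that $\lambda$, the first part of Eq. (S11) is an equality, which forces $y=s\sqrt{1-\nu}$. Every point of the upper margin is therefore approached.

For the lower margin, raise $x$ slowly by $uK$ in the hot bath. In the cold bath, raise it by $K$ at rate $\nu$ and then lower it slowly by $(1+u)K$. Now

$$
\frac{W(\lambda)}K\to\lambda u(T_{\rm h}-T_{\rm c})-\frac{T_{\rm c}\nu\lambda^2}{1+\lambda\nu},\qquad
\frac\Sigma K\to\frac{\nu}{1+\nu}.
$$

This is an equality in Eq. (S10), and the same argument applies.

For Eq. (7), take two modes, with $(C,a)=(1,1)$ and $(u-1,K)$. Raise $x$ slowly by $K$ in the hot bath and lower it at rate $\nu$ in the cold bath. Then

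$$
\frac{W(\lambda)}K\to\lambda u(T_{\rm h}-T_{\rm c})-\frac{T_{\rm c}\nu\lambda^2}{1-\lambda\nu},\qquad
\frac\Sigma K\to\frac{\nu}{1-\nu}.
$$

The maximum is at $\lambda=1$ when $u(T_{\rm h}-T_{\rm c})=T_{\rm c}[(1-\nu)^{-2}-1]$. For $\nu>\eta_{\rm C}$ this gives $u>1$, as required. Then $W/\Sigma\to T_{\rm c}/(1-\nu)$, which is the upper bound.

For the lower bound, make the cold process slow and run the hot one at rate $\nu>\eta_{\rm C}/(1-\eta_{\rm C})$. The maximum is at $\lambda=1$ when $u(T_{\rm h}-T_{\rm c})=T_{\rm h}[1-(1+\nu)^{-2}]$. Again $u>1$, and $W/\Sigma\to T_{\rm h}/(1+\nu)$.

## III. Constant-rate Carnot cycle

**Exact heats.** Put $\tau=\tau_{\rm h}+\tau_{\rm c}$, $f=\tau_{\rm h}/\tau$ and $\phi=f(1-f)$. For each mode define

$$
L=\frac{a\tau}2,\quad \delta=(2f-1)L+U,\quad X=\frac{a\tau_{\rm h}}{L+\delta},\quad Y=\frac{a\tau_{\rm c}}{L-\delta},\quad
\Gamma=\frac{\cosh L-\cosh\delta}{\sinh L}.
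$$

Let $T_1$ and $T_2$ be the mode temperatures at the start and end of the hot process. The cold process runs from $T_2/r$ to $T_1/r$. Solving Eq. (2) on the two processes gives

$$
T_2-XT_{\rm h}=(T_1-XT_{\rm h})e^{-L-\delta},\qquad T_1-rYT_{\rm c}=(T_2-rYT_{\rm c})e^{-L+\delta}.
$$

Hence $T_2-T_1=\Gamma(XT_{\rm h}-rYT_{\rm c})$. Integrating Eq. (2), the heats of the mode are $CX[UT_{\rm h}+T_2-T_1]$ and $-CY[UT_{\rm c}+(T_2-T_1)/r]$. Summing over modes,

$$
Q_{\rm h}=T_{\rm h}A-rT_{\rm c}M,\qquad Q_{\rm c}=T_{\rm c}B-T_{\rm h}M/r, \tag{S12}
$$

where

$$
A=\sum CX(U+\Gamma X),\qquad B=\sum CY(\Gamma Y-U),\qquad M=\sum C\Gamma XY>0.
$$

Values at $\delta=L$ are defined by continuity. The work depends on $r$ only through $-(rT_{\rm c}+T_{\rm h}/r)M$. It is largest at $r=\sqrt{T_{\rm h}/T_{\rm c}}$, which we now fix.

**Work at the optimal adiabats.** Define $H=2L\Gamma/(L^2-\delta^2)$ and $N=(1-H)/(L^2-\delta^2)$. The Taylor series of $\cosh$ gives

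$$
H=\frac{2L}{\sinh L}\sum_{i,j\ge0}\frac{L^{2i}\delta^{2j}}{(2i+2j+2)!},\qquad
N=\frac{2L}{\sinh L}\sum_{i,j\ge0}\frac{(i+1)L^{2i}\delta^{2j}}{(2i+2j+4)!}. \tag{S13}
$$

Both functions are positive, and their $\delta$-derivatives have the sign of $\delta$. Since $Y-X=2LU/(L^2-\delta^2)$,

$$
M=\sum 2CL\phi H,\qquad A-M=U\sum CX(1-H),\qquad B-M=-U\sum CY(1-H). \tag{S14}
$$

Write $g_i=\sqrt{T_i}$, $\Delta=g_{\rm h}-g_{\rm c}$ and $\bar g=fg_{\rm h}+(1-f)g_{\rm c}$. Then

$$
W=\Delta^2M+T_{\rm h}(A-M)+T_{\rm c}(B-M).
$$

Insert Eq. (S14) with $H=1-(L^2-\delta^2)N$. The coefficient of $-2CLN$ is

$$
\phi\Delta^2(L^2-\delta^2)-UfT_{\rm h}(L-\delta)+U(1-f)T_{\rm c}(L+\delta)=(2L\phi\Delta-U\bar g)^2 .
$$

This identity follows by comparing powers of $U$, using $L+\delta=2fL+U$ and $L-\delta=2(1-f)L-U$. Therefore

$$
W=\sum 2CL\left[\phi\Delta^2-NE^2\right],\qquad E=2L\phi\Delta-U\bar g. \tag{S15}
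$$

**Efficiency at maximum power.** We have $W=g_{\rm h}^2A+g_{\rm c}^2B-2g_{\rm h}g_{\rm c}M$, with $A,B,M$ independent of the temperatures. Comparison with Eq. (S12) shows that $Q_i=\tfrac12g_i\,\partial W/\partial g_i$. Hence

$$
\eta-\eta_{\rm CA}=\frac{g_{\rm c}}{Q_{\rm h}}\Big(\frac{Q_{\rm h}}{g_{\rm h}}+\frac{Q_{\rm c}}{g_{\rm c}}\Big)
=\frac{g_{\rm c}}{2Q_{\rm h}}(\partial_{g_{\rm h}}+\partial_{g_{\rm c}})W=\frac{2g_{\rm c}U}{Q_{\rm h}}\sum CLNE .
$$

Equation (S15) also gives $\partial_UW=4\bar g\sum CLNE-2\sum CLE^2\partial_\delta N$. Combining the two,

$$
\eta-\eta_{\rm CA}=\frac{g_{\rm c}U}{2\bar g\,Q_{\rm h}}\left[\partial_UW+2\sum CLE^2\,\partial_\delta N\right]. \tag{S16}
$$

Suppose $f\ge1/2$, so that $\delta\ge U$ for every mode. At $U=0$, Eq. (S14) gives $W=\Delta^2M>0$ and

$$
\partial_UW=\Delta^2\sum2CL\phi\,\partial_\delta H+(T_{\rm h}-T_{\rm c})\sum C(1-H)>0,
$$

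because $0\le\delta<L$ there. By Eq. (S15), $W\to-\infty$ as $U\to\infty$. The maximum is therefore attained at some $U>0$, with $\partial_UW=0$ and $Q_{\rm h}>0$.

At this point $\partial_\delta N>0$, so Eq. (S16) proves Eq. (8). Equality requires $E=0$ for every mode, which forces all rates to coincide. Conversely, for a single rate, Eq. (S15) is largest at $E=0$.

The condition $f\ge1/2$ cannot be dropped. For fixed $f<1/2$ and small $\eta_{\rm C}$, the slope at $U=0$ is still positive, while $W>0$ forces $U=\mathcal O(\eta_{\rm C})$. Every $\delta$ is then negative at the optimum. Equation (S16) gives $\eta_{\rm EMP}<\eta_{\rm CA}$ for any gas with two distinct rates.

**Expansion for equal operation times.** For $f=1/2$ we have $\delta=U$ and $N=N_0+N_1U^2+\mathcal O(U^4)$, where

$$
N_0=\frac1{L^2}\Big(1-\frac2L\tanh\frac L2\Big),\qquad
N_1=\frac1{L^4}\Big(1-\frac4L\tanh\frac L2+\frac{L}{\sinh L}\Big).
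$$

Put $U=w\Delta/(2\bar g)$, so that $E=\Delta(L-w)/2$ and

$$
W=\tfrac12\Delta^2\sum CL\left[1-N(L-w)^2\right].
$$

Since $N\ge N_0>0$ and $W>0$ at the optimum, the optimal $w$ stays bounded as $\eta_{\rm C}\to0$. The stationarity condition then gives $w=w_0+\mathcal O(\eta_{\rm C}^2)$, with $w_0=\sum CL^2N_0\big/\sum CLN_0$.

Insert $U=w_0\eta_{\rm C}/4+\mathcal O(\eta_{\rm C}^2)$ and $Q_{\rm h}=W/\eta$ into Eq. (S16). This yields $1-\eta_{\rm CA}/\eta_{\rm EMP}=2\kappa\eta_{\rm C}^2+\mathcal O(\eta_{\rm C}^3)$, where

$$
\kappa=\frac{w_0^2\sum CLN_1(L-w_0)^2}{32\sum CL\left[1-N_0(L-w_0)^2\right]}. \tag{S17}
$$

The denominator is positive, because $w_0$ maximizes it and it is already positive at $w=0$. Also $N_1>0$ by Eq. (S13). Thus $\kappa\ge0$, with equality only for a single relaxation rate. Together with $\eta_{\rm CA}=\eta_{\rm C}/2+\eta_{\rm C}^2/8+\eta_{\rm C}^3/16+\mathcal O(\eta_{\rm C}^4)$, this proves Eq. (9).
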